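# Infinite generation of the monodromy kernel for plane quintics, and the homology of spaces of marked plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_d$ be the kernel of the monodromy of the universal smooth plane curve of degree $d$. Harris proved that $K_4\cong F_\infty\times\mathbb Z/3$. We prove that $K_5$ surjects onto a free abelian group of infinite rank, so it is not finitely generated. For every $d\ge5$, we prove that the space of marked plane curves has infinite-dimensional rational homology in some degree at most $d-4$, and that $H_1(K_d;\mathbb Q)$ surjects equivariantly onto $\Lambda^2H_1(\Sigma_g;\mathbb Q)$.

## 1. Introduction

Let $U_d$ be the space of smooth plane curves of degree $d$. Let $\Sigma$ be one of these curves, of genus $g=\binom{d-1}2$, and let
$$\rho:\pi_1(U_d)\to \mathrm{Mod}(\Sigma)$$
be the monodromy. Write $\Gamma_d$ for its image and $K_d$ for its kernel.

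Let $\widetilde U_d\to U_d$ be the connected cover with fundamental group $K_d$ and deck group $\Gamma_d$. It is a component of the space of marked plane curves. For $d\ge4$ it is a principal $\mathrm{PGL}_3(\mathbb C)$-bundle over a component $\mathcal T_d$ of the planar locus in Teichmüller space [Ha, §4].

### Previously known results

* Dolgachev and Libgober [DL] showed that $K_3$ has order $27$.
* Kuno [Ku] showed that $K_4$ is infinite. Harris [Ha] proved that $\mathcal T_4$ is homotopy equivalent to an infinite wedge of circles and that $K_4\cong F_\infty\times\mathbb Z/3$. He also identified $H_1(K_4;\mathbb Q)$ with the permutation module on the cosets of the hyperelliptic mapping class group.
* Salter [S2], extending methods of Carlson and Toledo [CT], proved that for every $d\ge4$ the group $K_d$ has a Zariski-dense representation in a noncompact semisimple group. In particular it contains a nonabelian free group. His extension of Kuno's argument also gives a nonzero homomorphism $K_d\to\mathbb Q$.

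To my knowledge, Salter's results are the strongest available for $d\ge5$; see the recent account in [S3]. They do not decide, for any $d\ge5$, whether $K_d$ is finitely generated or whether its first Betti number exceeds $1$. Harris's argument uses that $\mathcal T_4$ is the complement of a totally geodesic submanifold of Teichmüller space, whereas $\mathcal T_d$ has positive codimension for $d\ge5$.

### New results

**Theorem A.** *The group $K_5$ surjects onto a free abelian group of infinite rank. In particular, it is not finitely generated. Moreover, there are $u,\tilde z\in\pi_1(U_5)$ such that the commutators $[\tilde z^{\,n},u]$, $n\ge1$, lie in $K_5$ and are linearly independent in $H_1(K_5;\mathbb Q)$.*

This is the first case of a statement about all degrees.

**Theorem B.** *Let $d\ge5$. There are a power $z\in\Gamma_d$ of a bounding pair map, an integer $1\le j\le d-4$, and a class $y\in H_j(\widetilde U_d;\mathbb Q)$ whose translates $z^ny$, $n\in\mathbb Z$, are linearly independent. Consequently $\mathcal T_d$ also has infinite-dimensional rational homology in some degree between $1$ and $d-4$.*

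**Theorem C.** *For every $d\ge5$ there is a $\Gamma_d$-equivariant surjection*
$$H_1(K_d;\mathbb Q)\longrightarrow \Lambda^2H_1(\Sigma;\mathbb Q).$$
*In particular $b_1(K_d)\ge g(2g-1)$.*

I do not determine the isomorphism type of $K_5$, nor whether $K_d$ is finitely generated for $d\ge6$. For $d\ge6$, Theorem B concerns the space $\widetilde U_d$. Since $\pi_1(\mathcal T_d)$ is the quotient of $K_d$ by a finite subgroup, the theorem implies that either $K_d$ is not of type $FP_{d-4}$, or $\pi_j(\mathcal T_d)\neq0$ for some $2\le j\le d-4$.

### Method and credits

Fix $d$ closed curves on $\Sigma$. The condition that some line meets a marked plane curve in one point of each has expected real codimension $2(d-2)-d=d-4$, the Clifford index. We count such lines over a $(d-4)$-cycle and sort them by the value of a lifted Abel–Jacobi sum. This produces a Laurent polynomial. A suitable power of a bounding pair map multiplies the polynomial by a nonconstant monomial. It therefore suffices to find one cycle with nonzero total count, which we do by a toric degeneration.

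Several ingredients have precedents. Infinitely generated homology of abelian covers of symmetric products appears in work of Bökstedt and Romão, and is applied to strata of differentials in [CHQY]. The expansion in Lemma 3 parallels Herbaut's relations for curves with a linear system [He]. The torus in §3 is modelled on the nested abelian cycles of Church and Farb [CF]. Lemma 6 is Johnson's computation of the Chillingworth class [Jo]. The class used in §5 is a twisted Morita–Mumford class (cf. [Mo]), a topological counterpart of the Faber–Pandharipande cycle [GG].

### Conventions and quoted results

From now on $d\ge5$ and $m=d-4$, and we drop the subscript $d$. Homology and cohomology are rational unless stated otherwise. Put $\mathbb T=\mathbb R/\mathbb Z$. A map to $\mathbb T$ and its class in $H^1$ are denoted by the same letter. For an oriented surface bundle $\pi:E\to B$, we write $\pi_*$ for integration along the fibre and $\kappa\in H^2(E)$ for minus the Euler class of the vertical tangent bundle.

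We use the following results.

* **Finite index** [S1, Theorem A]. The group $\Gamma$ has finite index in $\mathrm{Mod}(\Sigma)$.
* **Earle–Eells** [EE]. The identity component of $\mathrm{Diff}(\Sigma)$ is contractible. Hence two $\Sigma$-bundles over a connected manifold with the same monodromy homomorphism admit an isomorphism that is the identity on the base fibre. This isomorphism is unique up to fibrewise isotopy.
* **Meyer** [Me]. For $g\ge3$, the class $\pi_*(\kappa^2)\in H^2(\mathrm{Mod}(\Sigma))$ is nonzero.

## 2. Counting lines in a family of plane curves

Let $B\to U$ be a smooth map from a manifold. Let $\pi:E\to B$ be the induced family, with fibres $C_b\subset\mathbb P^2$, and let $\xi\in H^2(E)$ be the pullback of the hyperplane class of $\mathbb P^2$.

**Lemma 1.**

(a) *We have $\kappa=(d-3)\xi$ and $\xi^2=0$.*

(b) *Let $\beta$ be a cohomology class on $E$ with coefficients in a rational local system pulled back from $B$. If $\pi_*(\kappa\beta)=0$, then $\kappa\beta=0$.*

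*Proof.* Since $U$ is a hypersurface complement in a projective space, the hyperplane class of that projective space vanishes rationally on $U$. So the normal bundle of $\iota:E\hookrightarrow B\times\mathbb P^2$ has Euler class $d\xi$. The Whitney formula gives
$$(1+\xi)^3=(1-\kappa)(1+d\xi).$$
Thus $\kappa=(d-3)\xi$ and $3\xi^2=-d(d-3)\xi^2$, which proves (a).

Let $\zeta$ be the hyperplane class on $B\times\mathbb P^2$. Write $\iota_*\beta=b_0+b_1\zeta+b_2\zeta^2$, where the $b_j$ are classes on $B$. Multiplying by $\zeta^{2-j}$ and integrating over $\mathbb P^2$ gives $b_j=\pi_*(\xi^{2-j}\beta)$. Hence $b_0=0$ by (a), and $b_1=0$ by hypothesis. Therefore $d\,\xi\beta=\iota^*\iota_*\beta=\xi^2\pi^*b_2=0$. ∎

Let $P$ be the dual projective plane, with hyperplane class $h$. A continuous map $\varphi:E\to A$ to a torus $A$ induces a continuous map
$$\Phi_\varphi:B\times P\to \mathrm{Sym}^dA,\qquad (b,\ell)\mapsto\varphi(C_b\cap\ell),$$
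where intersections are counted with multiplicity.

For $\omega\in H^*(A)$, let $\omega^{(j)}$ be its pullback to $A^d$ from the $j$-th factor, and put
$$\omega^+=\sum_j\omega^{(j)}\in H^*(A^d)^{\mathfrak S_d}=H^*(\mathrm{Sym}^dA).$$

**Lemma 2.** *If $B$ is closed, connected and oriented, then*
$$\Phi_\varphi^*(\omega^+)=\pi_*(\xi\,\varphi^*\omega)+h\,\pi_*(\varphi^*\omega).$$

*Proof.* Let $I=\{(p,\ell)\in E\times P:p\in\ell\}$. This is a $\mathbb P^1$-bundle over $E$, so it is a closed connected oriented manifold. Its class in $E\times P$ is $\xi+h$, and the projection $\varpi:I\to B\times P$ has degree $d$. The right side of the formula is therefore $\varpi_*(\varphi^*\omega|_I)$.

Let $Z$ be the compact space of tuples $(b,\ell,p_1,\dots,p_d)$ with $\sum p_j=C_b\cap\ell$, and let $r_j:Z\to I$ be the projections. We have $Z/\mathfrak S_d=B\times P$. Hence $H^*(B\times P)$ is the invariant part of the rational Čech cohomology of $Z$ [Br, III.7.2]. Define
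$$\mathrm{tr}=\sum_jr_j^*:H^*(I)\to H^*(B\times P).$$
Pulling back to $Z$ shows that the left side of the formula is $\mathrm{tr}(\varphi^*\omega|_I)$.

Both $\mathrm{tr}$ and $\varpi_*$ are $H^*(B\times P)$-linear and send $1$ to $d$. Since $\varpi^*$ is onto in top degree, they agree in top degree. By linearity and Poincaré duality, they agree in every degree. ∎

Now take $A=\mathbb T^d$, with coordinate classes $\omega_1,\dots,\omega_d\in H^1(A,0)$. Let $D\subset\mathrm{Sym}^dA$ consist of the unordered tuples containing $0\in A$. Consider the $\mathfrak S_d$-invariant class
$$\Omega=\sum_{\sigma\in\mathfrak S_d}\omega_1^{(\sigma(1))}\cdots\omega_d^{(\sigma(d))}.$$
Each summand is, up to sign, a cross product of classes in $H^1(A,0)$, one from each factor. Thus $\Omega$ defines a relative class
$$\Omega\in H^d(\mathrm{Sym}^dA,D).$$
We use the same letter for its image in absolute cohomology.

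**Lemma 3.** *Suppose $B$ is closed, connected, oriented and of dimension $m$. Let $\alpha=(\alpha_1,\dots,\alpha_d):E\to\mathbb T^d$ satisfy the following conditions in cohomology:*

1. *$\xi\alpha_i=0$ for all $i$;*
2. *$\alpha_i\alpha_j=0$ whenever $i\le d-2<j$;*
3. *$\int_E\alpha_1\cdots\alpha_{d-2}\ne0$ and $\pi_*(\alpha_{d-1}\alpha_d)\ne0$.*

*Then $\int_{B\times P}\Phi_\alpha^*\Omega\ne0$.*

*Proof.* For $J\subset\{1,\dots,d\}$, let $\omega_J$ and $\alpha_J$ be the corresponding ordered products. Möbius inversion over the partitions $\mathcal Q$ of $\{1,\dots,d\}$ expresses a sum over injective maps $\sigma$ in terms of sums over maps constant on the blocks of $\mathcal Q$. It gives
$$\Omega=\sum_{\mathcal Q}\pm\prod_{J\in\mathcal Q}(|J|-1)!\,(\omega_J)^+.$$

By Lemma 2 and condition 1, the class $(\omega_J)^+$ pulls back to $h\,\pi_*(\alpha_J)$. So only partitions with exactly two blocks contribute to the integral over $P$.

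A singleton block contributes zero, since $\pi_*$ lowers degree by two. By condition 2, a contributing block that meets $\{d-1,d\}$ must therefore equal $\{d-1,d\}$. Only one partition remains, and
$$\int_{B\times P}\Phi_\alpha^*\Omega=\pm(d-3)!\;\pi_*(\alpha_{d-1}\alpha_d)\int_E\alpha_1\cdots\alpha_{d-2}\neq0.\qquad∎$$

## 3. A torus with nonzero count

**Proposition 4.** *There is a smooth map $f:\mathbb T^m\to U$ whose family $E\to\mathbb T^m$ has the following properties.*

* *It contains a trivial subbundle $\mathbb T^m\times S$, where $S$ is a compact surface of genus $2$ with one boundary component.*
* *There is a map $\alpha:E\to\mathbb T^d$, identically $0$ on this subbundle, such that $\int_{\mathbb T^m\times P}\Phi_\alpha^*\Omega\ne0$.*

We construct $E$ by smoothing a chain of curves of genera $1,2,\dots,d-2$. Each of the $m$ middle components moves in a loop provided by the next lemma.

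### 3.1. A loop of hyperelliptic curves

Let $i\ge2$, and let $p(t)$ be monic of degree $i+1$ with $p(0)=1$. Consider the curve
$$X^2+p(t)X+\delta t^i=0.\tag{1}$$
When its discriminant $p^2-4\delta t^i$ has simple roots, its completion is a smooth double cover of $\mathbb P^1$. We mark two points on it:

* $o^{\rm in}$, where $t=X=0$;
* $o^{\rm out}$, where $t=\infty$ and $X/p(t)=-1$.

**Lemma 5.** *There is a smooth loop $p_s$, $s\in\mathbb T$, of such polynomials with the following property for all sufficiently small $\delta>0$. The discriminants have simple roots, and the total space $M\to\mathbb T$ of the completed curves admits a map $\beta:M\to\mathbb T$ of degree $0$ on the section $o^{\rm out}$ and of nonzero degree on the section $o^{\rm in}$.*

*Proof.* Write $p_s=\prod_{k=0}^i(t-t_k(s))$, where $0,t_0,\dots,t_i$ trace out a pure braid. Let $e_k$ be the winding number of $t_k$, and let $\lambda_{kl}=\lambda_{lk}$ be that of $t_k-t_l$. These are the pairwise linking numbers of the braid, so they can be prescribed arbitrarily.

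Set $w_0=-i$ and $w_1=\dots=w_i=1$. Prescribe
$$e_k=2(i+1)w_k,\qquad \lambda_{0l}=-i(i-1)\ \ (l\ge1),\qquad\lambda_{kl}=0\ \ (k,l\ge1).$$
Since $\sum e_k=0$, we can multiply all the $t_k$ by one null-homotopic loop in $\mathbb C^*$ to arrange that $p_s(0)=1$. This changes no winding number.

Put $\nu=2i^2(i+1)$. Direct substitution gives
$$i\,w_ke_k+2\sum_{l\ne k}(w_l-w_k)\lambda_{kl}=\nu\qquad\text{for every }k.\tag{2}$$

Choose disjoint closed discs $D_k$, of a small fixed radius, centred at $t_k(s)$ and not containing $0$. For small $\delta$, Rouché's theorem shows that each of the two equations $p=\pm2\sqrt{\delta t^i}$ has one solution in $D_k$. These solutions are distinct, so the discriminant has $2i+2$ simple roots.

Outside the discs, $\eta=\delta t^i/p^2$ is uniformly small, and $W=-X/p$ satisfies $W^2-W+\eta=0$. The curve is therefore the union of the following pieces:

* an *outer sheet*, containing $o^{\rm out}$, on which $W$ is close to $1$;
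* an *inner sheet*, containing $o^{\rm in}$, on which $W/\eta$ is close to $1$;
* an annulus over each $D_k$, joining the two sheets.

Let $Q=\prod_k(t-t_k)^{w_k}$. Since $\sum w_k=0$, we have $Q(\infty)=1$. On the corresponding pieces of $M$, consider the functions
$$Q\ \ \text{(outer sheet)},\qquad QW^{w_k}\ \ \text{(annulus over }D_k),\qquad e^{2\pi\sqrt{-1}\,\nu s}\,Q^{-1}\ \ \text{(inner sheet)}.$$
They take values in $\mathbb C^*$. For the middle function this holds because $Q/p^{w_k}$ and $X$ have no zeros or poles over $D_k$.

On the outer boundary torus of the $k$-th piece, the ratio of the two adjacent functions is close to $1$. On the inner boundary torus, the ratio is homotopic to
$$e^{-2\pi\sqrt{-1}\,\nu s}\,(Q/p^{w_k})^2\,(\delta t^i)^{w_k}.$$
This function extends to a $\mathbb C^*$-valued function on the solid torus swept out by $D_k$. By (2), its winding number on the core $t=t_k(s)$ is zero. So it is null-homotopic.

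After homotopies in collars of the boundary tori, the functions therefore glue to a map $M\to\mathbb C^*$. Let $\beta$ be its argument. The degree of $\beta$ on $o^{\rm out}$ is $0$, and its degree on $o^{\rm in}$ is
$$\nu-\sum_kw_ke_k=-2i(i+1)\neq0.\qquad∎$$

### 3.2. Proof of Proposition 4

**The subdivision.** Let $\Delta=\{(a,b):a,b\ge0,\ a+b\le d\}$. For $2\le i\le d-2$, let $G_i$ be the primitive segment from $(0,i)$ to $(i+1,0)$. These segments cut $\Delta$ into polygons $\Delta_1,\dots,\Delta_{d-2}$, numbered outwards from the origin. The polygons are the domains of linearity of the convex function
$$\psi(a,b)=\sum_{i=2}^{d-2}\max\bigl(0,\ i(i+1)-ia-(i+1)b\bigr).$$

The polygon $\Delta_i$ has $i$ interior lattice points. For $2\le i\le d-3$, its lattice points are $(0,i)$, $(i+2,0)$, and those of $\Delta$ with $a+b=i+1$. All four edges of such a middle polygon are primitive. The edge $a+b=d$ of $\Delta$ lies in $\Delta_{d-2}$.

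Call a polynomial with a given Newton polygon *nondegenerate* if it and its truncations to the edges have $0$ as a regular value on $(\mathbb C^*)^2$. It then defines a smooth curve in the associated toric surface, missing the fixed points and transverse to the boundary. The genus of this curve is the number of interior lattice points.

**The polynomials.** For $2\le i\le d-3$, let $p_{i,s}$ be the loop of Lemma 5. Choose $\delta$ small enough for all of these loops. For $s=(s_2,\dots,s_{d-3})\in\mathbb T^m$, define $F_s=\sum A_{ab}(s)x^ay^b$ as follows.

* For $2\le i\le d-3$, its homogeneous part of degree $i+1$ is $\delta^{\binom{i+1}2}x^{i+1}p_{i,s_i}(y/x)$.
* The coefficients of $y^2$ and $x^{d-1}$ are $\delta$ and $\delta^{\binom{d-1}2}$, respectively.
* The remaining coefficients are generic constants.

The truncations to $\Delta_1$ and $\Delta_{d-2}$ are independent of $s$. They are nondegenerate, because in each of them only two vertex coefficients are prescribed, and these can be normalized by rescaling.

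For $2\le i\le d-3$, put $t=y/x$ and $X=\delta^{i+1}x$. The truncation to $\Delta_i$ is a monomial times the left side of (1), so it too is nondegenerate. The inward normals of $G_i$ and $G_{i+1}$ are $(i,i+1)$ and $-(i+1,i+2)$. These are the orders of vanishing of $(x,y)$ at $o^{\rm in}$ and $o^{\rm out}$. Hence the curve meets the toric divisors of $G_i$ and $G_{i+1}$ at these two points.

**The smoothing.** We use the standard toric degeneration underlying Viro's patchworking [Vi]:
$$F_{s,\varepsilon}=\sum A_{ab}(s)\,\varepsilon^{\psi(a,b)}x^ay^b.$$
Regard this as an equation on the toric threefold of the polyhedron $\{(v,r):v\in\Delta,\ r\ge\psi(v)\}$. The threefold is proper over the $\varepsilon$-line. Its nonzero fibres are $\mathbb P^2$, and its zero fibre is the reduced union of the toric surfaces of the $\Delta_i$. Along the orbit of $G_i$ it has the form $\{v_1v_2=\varepsilon\}\times\mathbb C^*$.

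By nondegeneracy and compactness of $\mathbb T^m$, for small $|\varepsilon|$ we obtain a family of nodal curves that are smooth when $\varepsilon\ne0$. Over $\varepsilon=0$, its total space is a chain
$$E_0=\mathcal Y_1\cup\dots\cup\mathcal Y_{d-2}.$$
The two ends are products $\mathbb T^m\times Y_1$ and $\mathbb T^m\times Y_{d-2}$, where $Y_1$ and $Y_{d-2}$ have genera $1$ and $d-2$. Each is attached along a constant section. A middle piece $\mathcal Y_i$ is the pullback of the family of Lemma 5 under $s\mapsto s_i$. It is attached to $\mathcal Y_{i-1}$ along $o^{\rm in}$ and to $\mathcal Y_{i+1}$ along $o^{\rm out}$.

The line at infinity cuts out $d$ disjoint sections of the family. At $\varepsilon=0$ these are constant sections of $\mathcal Y_{d-2}$.

Fix a small $\varepsilon>0$, and let $f(s)=\{F_{s,\varepsilon}=0\}$, with family $E$. There is the usual fibrewise map $E\to E_0$ that collapses the vanishing circles and is a diffeomorphism away from neighbourhoods of the nodes.

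**The map $\alpha$.** Since $d-2\ge3$, we can choose disjoint subsurfaces $S,S'\subset Y_{d-2}$ away from the node, of genera $2$ and $1$, each with one boundary component. This gives the required trivial subbundle $\mathbb T^m\times S\subset E$. Define maps on $E_0$ as follows, and pull them back to $E$.

* The pair $(\alpha_1,\alpha_2)$ is given on $\mathcal Y_1$ by a homeomorphism $Y_1\to\mathbb T^2$ taking the node to $0$. It is $0$ elsewhere.
* For $2\le i\le d-3$, homotope the map $\beta$ of Lemma 5 so that it equals $0$ on $o^{\rm out}$ and $n_is_i$ on $o^{\rm in}$, where $n_i\ne0$. Let $\alpha_{i+1}$ equal $\beta$ on $\mathcal Y_i$, equal $n_is_i$ on $\mathcal Y_j$ for $j<i$, and equal $0$ on $\mathcal Y_j$ for $j>i$.
* The pair $(\alpha_{d-1},\alpha_d)$ is given on $\mathbb T^m\times S'$ by a degree-one map $(S',\partial S')\to(\mathbb T^2,0)$. It is $0$ elsewhere.

All of these maps vanish on $\mathbb T^m\times S$. It remains to check the conditions of Lemma 3.

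The class $\xi$ is Poincaré dual to the sum of the $d$ sections at infinity. Their images in $E_0$ are homotopic to constant sections of $\mathcal Y_{d-2}$, on which every $\alpha_i$ is constant. This gives condition 1.

The maps $\alpha_1,\dots,\alpha_{d-2}$ vanish on $\mathcal Y_{d-2}$, while $\alpha_{d-1}$ and $\alpha_d$ vanish on all the other pieces. This gives condition 2.

Finally, $\pi_*(\alpha_{d-1}\alpha_d)=1$. The class $\alpha_1\alpha_2$ is supported on $\mathbb T^m\times Y_1$, where $\alpha_{i+1}=n_is_i$. Hence
$$\int_E\alpha_1\cdots\alpha_{d-2}=\pm\prod_{i=2}^{d-3}n_i\ne0.$$
This gives condition 3, and Lemma 3 completes the proof. ∎

## 4. Proofs of Theorems A and B

Let $S\subset\Sigma$ be a subsurface of genus $2$ with one boundary component. Choose disjoint nonseparating curves $c,c'$ cobounding a genus-one subsurface $R\subset\operatorname{int}S$. For $N\ge1$, let
$$z=(T_cT_{c'}^{-1})^N,$$
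represented by standard twists in thin annuli. Let $S_z\subset\Sigma_z$ be the mapping tori of $z$ on $S$ and on $\Sigma$.

**Lemma 6.** *There is a map $\vartheta:\Sigma_z\to\mathbb T$, vanishing outside the interior of $S_z$, with $\int_{\Sigma_z}\kappa\,\vartheta=\pm2N$.*

*Proof.* The map $z$ acts trivially on $H^1(S,\partial S;\mathbb Z)$. By the Wang sequence, there is a class in $H^1(S_z,\partial S_z;\mathbb Z)$ taking the value $1$ on $c$. Represent it by a map $\vartheta$ vanishing on $\partial S_z$, and extend by zero.

Choose a vector field $v$ on $\Sigma$ with isolated zeros that equals the rotation field on the two annuli. It is $z$-invariant, so $-\kappa$ is Poincaré dual to $\sum_p\operatorname{ind}_p(v)\,[\{p\}\times\mathbb T]$.

If a zero $p$ lies outside $R$, its circle is homotopic to one outside $S_z$, so $\vartheta$ has degree $0$ on it. If $p\in R$, the class of its circle differs from that of an outside circle by $\pm N[c]$, with a sign independent of $p$. The indices in $R$ sum to $\chi(R)=-2$, and the formula follows. ∎

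### Step 1. A space on which $z$ acts

Take $f,E,S,\alpha$ from Proposition 4, and let $\Sigma$ be the fibre over $0$. Since $\Gamma$ has finite index, we can choose $N\ge1$ with $z\in\Gamma$.

Form a $\Sigma$-bundle $E'\to\mathbb T^m\times\mathbb T$ from $E\times\mathbb T$ by replacing $\mathbb T^m\times S\times\mathbb T$ with $\mathbb T^m\times S_z$. Its monodromy is a homomorphism $\rho':\mathbb Z^{m+1}\to\Gamma$. This agrees with the monodromy of $E$ on $\mathbb Z^m$ and sends the last generator to $z$.

Extend $\alpha$ by zero over the new piece, and extend $\vartheta$ by zero over the old piece. Then
$$\text{at every point of }E',\quad\alpha=0\ \text{ or }\ \vartheta=0.\tag{3}$$

Let $\varsigma\in H^1(\mathbb T^{m+1};\mathbb Z)$ be the class of the last coordinate. We have
$$\pi_*(\kappa\vartheta)=\pm2N\varsigma.\tag{4}$$
On the last coordinate circle this is Lemma 6. Over $\mathbb T^m\times0$, the class $\vartheta$ is supported on the product $\mathbb T^m\times S$, where $\kappa=0$.

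Let $B$ be the connected cover of $\mathbb T^{m+1}\times U$ with
$$\pi_1(B)=\{(v,\gamma):\rho'(v)=\rho(\gamma)\}.$$
Since $\rho'$ takes values in $\Gamma$, the projection $B\to\mathbb T^{m+1}$ is a fibre bundle with fibre $\widetilde U$.

The pullbacks to $B$ of $E'$ and of the universal plane curve have the same monodromy. Identify them using Earle–Eells. The family of plane curves over $B$ then carries maps $\alpha$ and $\vartheta$ satisfying (3) and (4).

The map $s\mapsto((s,0),f(s))$ lifts to a based map $\tilde f:\mathbb T^m\to B$. By the uniqueness in Earle–Eells, the pullback of $\alpha$ along $\tilde f$ is homotopic to the original map $\alpha$ on $E$. Hence
$$\bigl\langle\Phi_\alpha^*\Omega,\ \tilde f_*[\mathbb T^m]\times[P]\bigr\rangle\ne0.\tag{5}$$

### Step 2. The Abel–Jacobi sum

Define
$$\Theta:B\times P\to\mathbb T,\qquad\Theta(b,\ell)=\sum_{p\in C_b\cap\ell}\vartheta(p).$$
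If $\Theta(b,\ell)\ne0$, then some $p\in C_b\cap\ell$ has $\vartheta(p)\ne0$, and hence $\alpha(p)=0$ by (3). Thus
$$\Theta(b,\ell)\ne0\ \Longrightarrow\ \Phi_\alpha(b,\ell)\in D.\tag{6}$$

Apply Lemma 2 to loops in $B$. Since $P$ is simply connected, Lemma 1(a) and (4) give
$$[\Theta]=\pi_*(\xi\vartheta)=k\varsigma,\qquad k=\pm\frac{2N}{d-3}\ne0.$$
The number $k$ is an integer, because $[\Theta]$ is integral and $\varsigma:\pi_1(B)\to\mathbb Z$ is onto.

Let $\widehat B\to B$ be the infinite cyclic cover defined by $\varsigma$, with deck generator $\tau$. Put $L=\widehat B\times P$. Then $\Theta$ lifts to a map
$$\widehat\Theta:L\to\mathbb R,\qquad\widehat\Theta\circ\tau=\widehat\Theta+k.$$

### Step 3. A Laurent polynomial invariant

For $n\in\mathbb Z$, define open subsets of $L$ by
$$L_n=\widehat\Theta^{-1}\bigl((n-\tfrac12,n+\tfrac12)\bigr),\qquad L^\circ=\widehat\Theta^{-1}(\mathbb R\setminus\mathbb Z).$$
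By (6), $\Phi_\alpha$ induces a $\tau$-invariant map of pairs
$$\Phi:(L,L^\circ)\to(\mathrm{Sym}^d\mathbb T^d,D).$$
By excision,
$$H_d(L,L^\circ)=\bigoplus_{n\in\mathbb Z}H_d(L_n,L_n\cap L^\circ).$$

For $y\in H_m(\widehat B)$, the class $y\times[P]$ has degree $m+4=d$. Let $y_n$ be the components of its image in this direct sum. Define a linear map
$$\mu:H_m(\widehat B)\to\mathbb Q[q^{\pm1}],\qquad\mu(y)=\sum_n\langle\Phi^*\Omega,y_n\rangle\,q^n.$$
Since $\tau(L_n)=L_{n+k}$, we have
$$\mu(\tau y)=q^k\mu(y).\tag{7}$$

The value of $\mu(y)$ at $q=1$ is the absolute pairing $\langle\Phi^*\Omega,y\times[P]\rangle$. The torus $\tilde f$ lifts to $\widehat B$; let $y_f\in H_m(\widehat B)$ be the class of a lift. By (5), $\mu(y_f)\ne0$.

Since $k\ne0$, equation (7) shows that the classes $\tau^ny_f$ are linearly independent. In other words, $H_m(\widehat B)$ is not a torsion $\mathbb Q[\tau^{\pm1}]$-module.

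### Proof of Theorem B

The bundle $\widehat B\to\mathbb T^m\times\mathbb R$ has fibre $\widetilde U$. Its Serre spectral sequence is
$$E^2_{ij}=H_i\bigl(\mathbb Z^m;H_j(\widetilde U)\bigr)\Longrightarrow H_{i+j}(\widehat B).$$
The transformation $\tau$ acts on $E^2_{ij}$ through the action of $z^{\pm1}$ on the coefficients. By the Koszul resolution, $E^2_{ij}$ is a subquotient of a finite direct sum of copies of $H_j(\widetilde U)$, as a $\mathbb Q[z^{\pm1}]$-module.

If $H_j(\widetilde U)$ were a torsion module for every $j\le m$, then $H_m(\widehat B)$ would be torsion, contrary to Step 3. So some $H_j(\widetilde U)$ with $j\le m$ contains a non-torsion element. Since $\widetilde U$ is connected, $j\ge1$. This proves the first assertion.

If $H_i(\mathcal T_d)$ were finite-dimensional for every $i\le m$, the Serre spectral sequence of the principal $\mathrm{PGL}_3(\mathbb C)$-bundle $\widetilde U\to\mathcal T_d$ would give the same for $\widetilde U$. This proves the second assertion. ∎

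### Proof of Theorem A

Let $d=5$, so $m=1$. Let $u\in\pi_1(U)$ be the class of the loop $f$, and choose $\tilde z\in\pi_1(U)$ with $\rho(\tilde z)=z$. Since $z$ commutes with $\rho(u)$, every commutator $[\tilde z^{\,n},u]=\tilde z^{\,n}u\tilde z^{-n}u^{-1}$ lies in $K_5$.

We have
$$\pi_1(\widehat B)=\{(a,\gamma)\in\mathbb Z\times\pi_1(U):\rho(\gamma)=\rho(u)^a\}\ \supset\ \{0\}\times K_5.$$
Thus $\mu$ restricts to a homomorphism $K_5\to\mathbb Q[q^{\pm1}]$.

The element $(1,u)$ represents $y_f$, and $(1,\tilde z^{\,n}u\tilde z^{-n})$ represents $\tau^{\pm n}y_f$, with a sign independent of $n$. By (7),
$$\mu\bigl([\tilde z^{\,n},u]\bigr)=(q^{\pm kn}-1)\,\mu(y_f).$$
These Laurent polynomials are linearly independent for $n\ge1$.

Finally, some positive multiple of the relative class $\Omega$ is integral. The same multiple of $\mu$ maps $K_5$ into the free abelian group $\mathbb Z[q^{\pm1}]$. Its image is therefore free abelian of infinite rank. ∎

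## 5. Proof of Theorem C

Put $H=H_1(\Sigma;\mathbb Q)$. Write $\Lambda^2H=\mathbb Q\oplus\Lambda_0^2H$, where $\mathbb Q$ is the invariant line. Since $\Gamma$ has finite index in $\mathrm{Mod}(\Sigma)$, its image is Zariski dense in $\mathrm{Sp}(H)$. The two summands are therefore non-isomorphic irreducible $\Gamma$-modules. So it suffices to find a nonzero equivariant map from $H_1(K)$ to each summand $V$.

The five-term exact sequence contains
$$\mathrm{Hom}_\Gamma(H_1(K),V)\to H^2(\Gamma;V)\to H^2(\pi_1(U);V).$$
The last group injects into $H^2(U;V)$. By transfer, $H^2(\mathrm{Mod}(\Sigma);V)$ injects into $H^2(\Gamma;V)$. It is thus enough to find a nonzero class in $H^2(\mathrm{Mod}(\Sigma);V)$ that vanishes on $U$.

For $V=\mathbb Q$, take $\pi_*(\kappa^2)$. It is nonzero by Meyer's theorem and vanishes on $U$ by Lemma 1(a). This case is the argument of Kuno and Salter. We now treat $V=\Lambda_0^2H$.

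**The class.** Let $\pi:E\to B$ be any $\Sigma$-bundle over a connected base, and let $\mathcal H$ be the local system with fibre $H$. The identity $\pi_*(\kappa\,\pi^*b)=(2g-2)b$ shows that $\pi^*$ is split injective on $H^*(B;\mathcal H)$. The Leray spectral sequence then gives an exact sequence
$$0\to H^1(B;\mathcal H)\to H^1(E;\pi^*\mathcal H)\to\mathrm{End}(H)^{\pi_1(B)}\to0.$$
Hence there is a unique class $x\in H^1(E;\pi^*\mathcal H)$ that maps to the identity and satisfies $\pi_*(\kappa x)=0$. By uniqueness,
$$\phi=\pi_*(\kappa\;x\wedge x)\in H^2(B;\Lambda^2\mathcal H)$$
is natural under pullback. It therefore defines a class in $H^2(\mathrm{Mod}(\Sigma);\Lambda^2H)$.

**Vanishing on $U$.** For the universal plane curve, Lemma 1(b) gives $\kappa x=0$. So $\phi$ vanishes on $U$.

**Nonvanishing of the $\Lambda_0^2H$-component.** Since $g\ge6$, we can choose disjoint genus-two subsurfaces $S_1,S_2\subset\Sigma$, each with one boundary component. Apply Lemma 6 with $N=1$ in each of them. Consider the bundle over $\mathbb T^2$ whose monodromies are the two resulting bounding pair maps. Its local system $\mathcal H$ is trivial.

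As in (4), the total space carries classes $\vartheta_1,\vartheta_2$ with disjoint supports such that $b_j=\pi_*(\kappa\vartheta_j)$ is $\pm2$ times the $j$-th coordinate class of $\mathbb T^2$. In particular, $\vartheta_1\vartheta_2=0$ and $b_1b_2\ne0$.

Let $v_j\in H^1(\Sigma)=\mathrm{Hom}(H,\mathbb Q)$ be the restriction of $\vartheta_j$ to a fibre. The characterization of $x$ gives
$$v_j(x)=\vartheta_j-\frac{\pi^*b_j}{2g-2}.$$
Therefore
$$(v_1\wedge v_2)(\phi)=2\,\pi_*\bigl(\kappa\,v_1(x)\,v_2(x)\bigr)=-\frac{b_1b_2}{g-1}\ne0.$$
Since $v_1\cup v_2=0$, the functional $v_1\wedge v_2$ annihilates the invariant line in $\Lambda^2H$. So the $\Lambda_0^2H$-component of $\phi$ is nonzero, as required. ∎
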